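\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,bm}
\def\sla#1{\rlap{\kern .15em /}#1}
\newcommand{\sgn}{\,{\rm sgn}\,}

\begin{document}

\begin{center}
{\large\bf CP violation in {\boldmath $B\to D\tau\nu_\tau$} using the handedness of two tracks}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The measured rates of $\overline B\to D^{(*)}\tau\bar\nu_\tau$ lie above the standard model, and new interactions behind the excess may violate CP.
The known momentum correlations which reveal this in $B\to D\tau\nu_\tau$ need a multi-pion tau decay and the $B$ momentum.
We construct an observable which needs neither: the handedness of the two skew lines formed by the $D$ trajectory and the track of the tau daughter.
We derive its asymmetry exactly, for any tau decay mode and any $B$ momentum spectrum.
It is nonzero for $\tau\to\pi\nu$ and $\tau\to\ell\nu\bar\nu$, where all CP-odd momentum correlations vanish, and it survives at infinite boost.
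Backgrounds from charmed meson decays are proved to have no asymmetry.
We also give moments which are independent of the vertex resolution, and compare with the best momentum asymmetry of the two-pion mode.
\end{abstract}

\section{Introduction}

In the standard model (SM) the transition $b\to c\tau\bar\nu_\tau$ has a single tree amplitude, and its strength is the same as for the light leptons $\ell=e,\mu$. This is tested by
\begin{align}
R(D^{(*)})=\frac{{\rm Br}(\overline B\to D^{(*)}\tau\bar\nu)}{{\rm Br}(\overline B\to D^{(*)}\ell\bar\nu)} .
\end{align}
The world averages quoted in Ref.~\cite{Liu} are $R(D)=0.342\pm0.026$ and $R(D^*)=0.286\pm0.012$, against the SM values $0.296\pm0.004$ and $0.254\pm0.005$.
Leptoquarks \cite{STTW} and charged Higgs bosons \cite{Crivellin} can change these ratios, and their couplings are in general complex.
A complex coupling polarizes the tau along the normal to its production plane \cite{Atwood,Grossman,Wu,Ivanov}.
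This polarization, $P_N$, is hard to measure because two or three neutrinos escape.

Hagiwara, Nojiri and Sakaki \cite{HNS} showed that $P_N$ leaves a trace in the visible momenta when the tau decays into two or three pions.
Later work gave the complete visible distributions \cite{Ligeti,Asadi,Penalva}.
It was found in Refs.~\cite{Asadi,Penalva} that $P_N$ drops out when only one tau daughter is observed.
Other CP-odd signals use the decay $D^*\to D\pi$ \cite{Duraisamy,Bhattacharya,Liu}, or the strong phases of excited charm mesons \cite{Aloni}.
The triple products in these works are defined with the $B$ momentum, which has to be tagged or estimated; see Ref.~\cite{Dedu} for the estimate at a hadron collider.
To our knowledge, no CP-odd observable has been given for $B\to D\tau\nu$ with $\tau\to\pi\nu$ or $\tau\to\ell\nu\bar\nu$.
Yet the first mode is the best spin analyzer, and the second has the largest samples.

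In this paper we use the positions of the tracks as well as their momenta.
Since the tau travels before it decays, the track of its daughter misses the $D$ trajectory, and the two lines form either a right-handed or a left-handed pair.
We show that the CP-odd excess of one handedness is exactly
\begin{align}
{\cal A}=\frac{\alpha}{2}\,\big\langle P_N\,{\cal D}_\beta(v)\big\rangle ,
\label{intro}
\end{align}
where $\alpha$ is the analyzing power of the daughter and ${\cal D}_\beta$ is a known positive function, Eq.~(\ref{D}).
The measurement needs no $B$ momentum, no production or decay vertex of the $B$, and no neutrino reconstruction.

The closest earlier idea is due to K\"uhn \cite{Kuhn}.
He used the sign of the same distance between two tracks to choose between the two kinematic solutions in $e^+e^-\to\tau^+\tau^-$.
Impact parameters have also been used for CP studies in $H\to\tau\tau$ \cite{Berge} and for tau reconstruction \cite{Jeans}.
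What is new here is that the sign alone measures $P_N$ in a decay which is not reconstructed, together with its exact response and its null tests.

Section~\ref{sec:form} defines the observables and derives their values.
In Sec.~\ref{sec:num} we evaluate the formulas, compare them with the asymmetry of Ref.~\cite{HNS}, and apply them to models.
Section~\ref{sec:concl} contains our conclusions.

\section{Formalism}
\label{sec:form}

\subsection{Effective Hamiltonian and amplitudes}

For left-handed neutrinos the general interaction of dimension six is \cite{TW}
\begin{align}
{\cal H}_{\rm eff}=\frac{4G_F}{\sqrt2}V_{cb}\Big\{
&\big[(1+C_{V_1})\bar c_L\gamma^\mu b_L+C_{V_2}\bar c_R\gamma^\mu b_R\big]\bar\tau_L\gamma_\mu\nu_L
\nonumber\\
&+\big[C_{S_1}\bar c_Lb_R+C_{S_2}\bar c_Rb_L\big]\bar\tau_R\nu_L
+C_T\,\bar c_R\sigma^{\mu\nu}b_L\,\bar\tau_R\sigma_{\mu\nu}\nu_L\Big\}+{\rm H.c.}
\end{align}
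The decay $\overline B(p_B)\to D(p)\,\tau^-(p_\tau)\,\bar\nu$ depends on $C_V=1+C_{V_1}+C_{V_2}$, $C_S=C_{S_1}+C_{S_2}$ and $C_T$.
We write $q=p_B-p$, $m=m_\tau$, $\mu=m/\sqrt{q^2}$ and $\lambda=[(m_B+m_D)^2-q^2][(m_B-m_D)^2-q^2]$.
With the real form factors $F_{1,0,T}$ of Ref.~\cite{STTW} we define
\begin{align}
H_0=\frac{\sqrt\lambda\,F_1}{\sqrt{q^2}},\quad
H_t=\frac{(m_B^2-m_D^2)F_0}{\sqrt{q^2}},\quad
H_S=\frac{\sqrt{q^2}\,H_t}{m_b-m_c},\quad
H_T=\frac{\sqrt\lambda\,F_T}{m_B+m_D}.
\end{align}
Let $\theta$ be the angle between the tau and the $D$ in the $q$ rest frame. The two tau helicity amplitudes are
\begin{gather}
M_+=a_t+a_+\cos\theta,\qquad M_-=-a_-\sin\theta,\label{M}\\
a_t=\mu C_VH_t+C_SH_S,\quad a_+=\mu C_VH_0+4C_TH_T,\quad a_-=C_VH_0+4\mu C_TH_T.\nonumber
\end{gather}
These are known \cite{TW,STTW}; Appendix~\ref{app:amp} rederives them to fix the signs.
With $|M|^2=|M_+|^2+|M_-|^2$, the rate and the polarization along $\vec p\times\vec p_\tau$ are
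\begin{gather}
\frac{d\Gamma}{dq^2d\cos\theta}={\cal N}|M|^2,\qquad
{\cal N}=\frac{G_F^2|V_{cb}|^2q^2\sqrt\lambda\,(1-\mu^2)^2}{256\pi^3m_B^3},\\
P_N|M|^2=2\,{\rm Im}(M_+^*M_-)=2\sin\theta\,(I+I'\cos\theta),\label{PN}
\end{gather}
where
\begin{align}
I&={\rm Im}(a_ta_-^*)=H_SH_0\,{\rm Im}(C_SC_V^*)-4\mu^2H_tH_T\,{\rm Im}(C_TC_V^*)
+4\mu H_SH_T\,{\rm Im}(C_SC_T^*),\nonumber\\
I'&={\rm Im}(a_+a_-^*)=4(1-\mu^2)H_0H_T\,{\rm Im}(C_TC_V^*).\label{I}
\end{align}

Let $k$ be the momentum of one charged tau daughter.
By rotational invariance, its distribution in the rest frame of a tau with polarization $\vec P$ is
\begin{align}
dn=\big[F(E)+G(E)\,\vec P\cdot\hat k\big]\,dE\,\frac{d\Omega}{4\pi},\qquad \int F\,dE=1,
\label{decay}
\end{align}
in every decay mode. We need only the two numbers
\begin{align}
\alpha=\int G\,dE,\qquad \tilde\alpha=\int|\vec k|\,G\,dE .
\end{align}
For $\tau^-\to h^-\nu$ with $h=\pi,K$ one has $G=F$.
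For $\tau^-\to\ell^-\nu\bar\nu$ with $m_\ell=0$ one has $G\,dE=2x^2(1-2x)dx$, where $x=2E/m$ \cite{Tsai}. Hence
\begin{align}
\alpha_h=1,\quad \tilde\alpha_h=\frac{m^2-m_h^2}{2m};\qquad\qquad
\alpha_\ell=-\frac13,\quad \tilde\alpha_\ell=-\frac{3m}{20}.
\end{align}
These modes make up 47\% of all tau decays.

\subsection{CP asymmetries}
\label{sec:null}

In the laboratory, let $\vec x_1$ be any point on the $D$ trajectory and $\vec x_2$ any point on the daughter track.
Both are treated as straight lines near the $B$ decay point. We define
\begin{align}
W=(\vec x_2-\vec x_1)\cdot(\vec k\times\vec p),\qquad
\delta=\frac{W}{|\vec k\times\vec p|},\qquad
\chi=\sgn W .
\label{def}
\end{align}
None of these depends on the choice of the points.
The distance of closest approach is $|\delta|$, and $\chi$ is the handedness of the pair of lines.
All three change sign under a reflection. Our CP asymmetry is
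\begin{align}
{\cal A}=\tfrac12\big(\langle\chi\rangle_{\tau^-}+\langle\chi\rangle_{\tau^+}\big),
\end{align}
and $W$ and $\delta$ are averaged over the two charges in the same way.

Let $R$ be the reflection in the plane which contains the $B$ trajectory and the beam direction.
It commutes with the boost to the $B$ rest frame, where it is the product of parity and a rotation.
Suppose that the efficiency depends only on the $B$ trajectory, the two lines and their momenta, and is invariant under $R$.
Cuts on energies, transverse momenta, rapidities, invariant masses and $|\delta|$ are of this kind.
Then the following null tests hold.

\medskip\noindent
(i) {\it CP conservation implies ${\cal A}=0$}, if the spectra and efficiencies are the same for $B$ and $\overline B$.
The $B$ has no spin, so its decay distribution is rotation invariant.
CP invariance therefore makes the $B$ distribution the image under $R$ of the $\overline B$ distribution, and $\chi$ is odd under $R$.
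This holds for arbitrary strong and electromagnetic rescattering phases.

\medskip\noindent
(ii) {\it Tracks from the $B$ decay point have $\delta=0$.}
This covers $B\to DX\ell\nu$ and prompt pions.

\medskip\noindent
(iii) {\it If the second track comes from a spinless particle $S$ emitted at the $B$ decay point, the distribution of $\delta$ is symmetric for each charge, even if CP is violated.}
Sum over all other particles.
The distribution of $(\vec p,\vec p_S)$ in the $B$ frame is a rotation invariant function of two vectors.
It depends only on their lengths and relative angle, so it is also reflection invariant.
The same is true of the distribution of $\vec k$ in the $S$ frame, and of the pair $(\vec p_\tau,\vec k)$ if $S$ decays through a tau.
Decay times are unchanged by $R$. Thus $R$ preserves the distribution of the two lines.
This covers the double-charm backgrounds $B\to D\overline DX$ and $B\to DD_sX$, including $D_s\to\tau\nu$.

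\medskip
For the signal, the CP conjugate distribution is obtained by applying $R$ and conjugating the couplings.
By Eq.~(\ref{M}), conjugation reverses $P_N$ and leaves the rate and the other two components of $\vec P$ unchanged.
In Eq.~(\ref{decay}) this has the same effect as $R$.
So at tree level the two charges have identical distributions, and ${\cal A}=\langle\chi\rangle_{\tau^-}$.

This also shows why momenta are not enough in the one-daughter modes.
The distribution of the two vectors $(\vec p,\vec k)$ in the $B$ frame is reflection invariant, by the argument in (iii).
It is then invariant under conjugation of the couplings as well.
Every CP-odd function of $p_B$, $p$ and $k$ has zero mean.

\subsection{CP violating observable in the sign of the miss distance}

We now compute $\langle\chi\rangle$ with full acceptance.
We use only that the $B$ is spinless and that the particle of momentum $p$ and the tau leave the same point.
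The result therefore applies also to the $D$ from $B\to D^*\tau\nu$ and to inclusive $B\to DX\tau\nu$, with any interaction and either neutrino chirality.
In general $\vec P$ denotes the tau polarization at fixed $p$ and $p_\tau$, with everything else summed over.

Let $[\,\cdot,\cdot,\cdot,\cdot\,]$ be the determinant of four four-vectors, which is Lorentz invariant.
Let $U$ be the four-velocity of the laboratory and $t$ the proper decay time of the tau.
Choosing the two decay points for $\vec x_1$ and $\vec x_2$ gives $\vec x_2-\vec x_1=t\vec p_\tau/m$, so that
\begin{align}
W=\frac tm\,[U,p_\tau,k,p].
\label{Wcov}
\end{align}
In the $B$ rest frame $U=\gamma(1,\beta\hat n)$, where $\beta$ is the laboratory speed of the $B$.
The decay is isotropic, so we may fix the decay configuration and average $\hat n$ over the unit sphere.

\paragraph{The transverse plane.}
Let $r$ and $s$ be two particle momenta which are not collinear in the $B$ frame.
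The vectors orthogonal to both form a spacelike plane.
We choose its orthonormal basis so that $e_1$ points along the projection of $u_B=p_B/m_B$, of length $\sinh\omega$.
In the $B$ frame,
\begin{align}
e_1=(-\sinh\omega,\ \hat x\cosh\omega),\qquad e_2=(0,\hat y),\qquad
\hat y=\frac{\vec r\times\vec s}{|\vec r\times\vec s|},
\end{align}
for some unit vector $\hat x\perp\hat y$.
The conditions $e_1\cdot r=e_1\cdot s=0$ say that the velocities $\vec v_r$ and $\vec v_s$ both have $x$ component $-\tanh\omega$.
Thus $\tanh\omega$ is the distance from the origin to the line through them:
\begin{align}
\tanh\omega=v(r,s)\equiv\frac{|\vec v_r\times\vec v_s|}{|\vec v_r-\vec v_s|}.
\label{v}
\end{align}
Write $X_i=-X\cdot e_i$ for any four-vector $X$. Then
\begin{align}
[X,s,X',r]=(X_1X_2'-X_2X_1')\,\frac{|\vec r\times\vec s|}{\sinh\omega}.
\label{det}
\end{align}
Indeed, the left side is antisymmetric in $X,X'$ and depends only on their projections on the plane.
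The constant follows by taking $X=u_B$ and $X'=e_2$.

The components of $U$ define an azimuth $\phi$:
\begin{align}
(U_1,U_2)=\gamma\,(\sinh\omega+\beta n_x\cosh\omega,\ \beta n_y)\ \propto\ (\cos\phi,\sin\phi).
\label{U}
\end{align}
The symmetry $n_y\to-n_y$ gives $\langle\sin\phi\rangle=0$. To find $\langle\cos\phi\rangle$ we use the identity
\begin{align}
\cos\phi=\frac14\int_0^{2\pi}d\vartheta\,\cos\vartheta\,\sgn\cos(\phi-\vartheta).
\end{align}
By Eq.~(\ref{U}), $\cos(\phi-\vartheta)$ has the sign of
\begin{align}
v\cos\vartheta+\beta\big(n_x\cos\vartheta+n_y\sqrt{1-v^2}\,\sin\vartheta\big).
\end{align}
The bracket is the scalar product of $\hat n$ with a vector of length $L=\sqrt{1-v^2\sin^2\vartheta}$, so it is uniform on $[-L,L]$.
The mean sign is therefore $v\cos\vartheta/(\beta L)$, cut off at $\pm1$. We obtain
\begin{align}
\langle\cos\phi\rangle={\cal D}_\beta(v)\equiv\int_0^{\pi/2}d\vartheta\,\cos\vartheta\,
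\min\left\{1,\ \frac{v\cos\vartheta}{\beta\sqrt{1-v^2\sin^2\vartheta}}\right\}.
\label{D}
\end{align}
This function equals one at $\beta=0$ and decreases with $\beta$.
Since $\cos\vartheta\le L\le1$, it obeys
\begin{align}
\frac\pi4\min\Big\{1,\frac v\beta\Big\}\ \le\ {\cal D}_\beta(v)\ \le\ \min\Big\{1,\frac v\beta\Big\}.
\label{Dbound}
\end{align}
For $\beta\ge v$ the cutoff is never reached, and
\begin{align}
{\cal D}_\beta(v)=\frac{{\sf E}(v)-(1-v^2){\sf K}(v)}{\beta v},
\end{align}
where ${\sf K}$ and ${\sf E}$ are the complete elliptic integrals of modulus $v$.

\paragraph{The asymmetry.}
Take $(r,s)=(p,p_\tau)$. Equations~(\ref{Wcov}) and (\ref{det}) give
\begin{align}
W=\frac tm\,\frac{|\vec p\times\vec p_\tau|}{\sinh\omega}\,(U_1k_2-U_2k_1),
\label{Wperp}
\end{align}
where the cross product is taken in the $B$ frame.
In the tau rest frame, $e_1$ and $e_2$ are spatial unit vectors perpendicular to $\vec p$, and $P_2=P_N$. In that frame
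\begin{align}
\chi=\sgn(\hat k\cdot\hat e),\qquad \hat e=\hat e_2\cos\phi-\hat e_1\sin\phi .
\end{align}
The handedness thus tells into which of two hemispheres of the tau rest frame the daughter was emitted.

We average over the tau decay at fixed $\hat n$, allowing for a weight $w(p\cdot k)$ such as a cut on the visible mass.
Reflecting $\hat k$ in the plane perpendicular to $\hat e$ reverses $\chi$ and preserves $p\cdot k$.
So only the term $G\,(\vec P\cdot\hat e)(\hat k\cdot\hat e)$ of Eq.~(\ref{decay}) contributes, and the mean of $w\chi$ is $\frac12\alpha_w\,\vec P\cdot\hat e$, with
\begin{align}
\alpha_w=2\int dE\,\frac{d\Omega}{4\pi}\,G(E)\,|\hat k\cdot\hat e|\,w(p\cdot k).
\end{align}
By symmetry about $\vec p$, $\alpha_w$ does not depend on $\phi$. For $w=1$ it equals $\alpha$.

Finally $\vec P\cdot\hat e=P_N\cos\phi-P_1\sin\phi$, and $\vec P$ does not depend on $\hat n$.
The average over $\hat n$ removes $P_1$ and leaves our main result,
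\begin{align}
\boxed{\ \langle w\chi\rangle=\tfrac12\big\langle\alpha_w\,P_N\,{\cal D}_\beta(v)\big\rangle,\qquad v=v(p,p_\tau).\ }
\label{main}
\end{align}
The remaining average runs over the $B$ decay and over the spectrum of $\beta$.
For $B\to D\tau\nu$ and $w=1$ this is Eq.~(\ref{intro}), or explicitly
\begin{align}
{\cal A}=\frac{\alpha}{\Gamma}\int dq^2\,d\cos\theta\ {\cal N}\sin\theta\,(I+I'\cos\theta)\,
\big\langle{\cal D}_\beta(v)\big\rangle_\beta .
\label{AD}
\end{align}

Two limits are worth noting.
For $\beta\to1$ the factor ${\cal D}_\beta$ stays above $\pi v/4$.
The asymmetry therefore persists at a hadron collider, where it becomes independent of the $B$ spectrum.
For $\beta=0$ and $\tau\to\pi\nu$ we have ${\cal A}=\langle P_N\rangle/2$.
If $P_N$ has one sign, this is the largest value possible even with all neutrinos measured.
The reason is that $P_N$ enters any tau decay as $P_Nh_N$, with an isotropic polarimeter vector of length at most one, so that $\langle|h_N|\rangle\le1/2$.

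\subsection{CP violating observables linear in the miss distance}

Measurement errors can flip $\chi$ when $|\delta|$ is small. The means of $W$ and $\delta$ avoid this loss.
Both are linear in the positions, so {\it any displacement of the measured lines which has zero mean for a given event leaves them unchanged}, whatever its width or shape.

To compute the moments of $W$, let $\tau_\tau$ be the tau lifetime, so that $\langle t\rangle=\tau_\tau$ and $\langle t^2\rangle=2\tau_\tau^2$.
Equations~(\ref{decay}) and (\ref{U}) give
\begin{align}
\langle k_i\rangle&=\tfrac13\tilde\alpha P_i,&
\langle k_ik_j\rangle&=\tfrac13\delta_{ij}\,\overline{k^2},\nonumber\\
\langle(U_1,U_2)\rangle&=(\gamma\sinh\omega,0),&
\langle U_1^2+U_2^2\rangle&=\gamma^2\big[\sinh^2\omega+\tfrac13\beta^2(1+\cosh^2\omega)\big],
\end{align}
where $\overline{k^2}=\int|\vec k|^2F\,dE$. Inserting these in Eq.~(\ref{Wperp}), we find
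\begin{align}
\langle W\rangle&=\frac{\tau_\tau\tilde\alpha}{3m}\,\langle\gamma\rangle\,
\big\langle|\vec p\times\vec p_\tau|\,P_N\big\rangle,\label{W1}\\
\langle W^2\rangle&=\frac{2\tau_\tau^2\,\overline{k^2}}{3m^2}
\left\langle\gamma^2|\vec p\times\vec p_\tau|^2\Big[1+\frac{\beta^2(2-v^2)}{3v^2}\Big]\right\rangle .\label{W2}
\end{align}
The $B$ spectrum enters the signal (\ref{W1}) only through the mean $B$ energy.
Equation~(\ref{W2}) gives the statistical error.
A resolution $\sigma$ on $\delta$ adds $\langle\sigma^2|\vec k\times\vec p|^2\rangle$ to it, with laboratory momenta.

For $B\to D\tau\nu$ we have $|\vec p\times\vec p_\tau|=Z\sin\theta$, with $Z=\sqrt\lambda\,(q^2-m^2)/(4m_B\sqrt{q^2})$.
The term $I'$ then integrates to zero, and
\begin{align}
\langle W\rangle=\frac{8\tau_\tau\tilde\alpha\langle\gamma\rangle}{9m\Gamma}\int dq^2\,{\cal N}\,Z\,I .
\label{WD}
\end{align}

For $\delta$ we use the transverse plane of $(r,s)=(k,p)$ and mark its quantities with a prime.
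Let $N$ be the unit vector $(0,\vec k\times\vec p)/|\vec k\times\vec p|$ of the laboratory.
It lies in this plane, is orthogonal to $U$, and has $[U,p,N,k]>0$.
By Eq.~(\ref{det}), $N=e_2'\cos\phi'-e_1'\sin\phi'$. With $u=p_\tau/m$ this gives
\begin{align}
\delta=t\,(u_2'\cos\phi'-u_1'\sin\phi'),\qquad
\langle\delta\rangle=\big\langle\delta_0\,{\cal D}_\beta\big(v(k,p)\big)\big\rangle ,
\label{delta}
\end{align}
where $\delta_0=tu_2'$ is the miss distance in the $B$ rest frame.
The boost enters $\delta$ only through the angle $\phi'$.
The miss distance therefore does not shrink at high energy, and its scale is always $c\tau_\tau=87\,\mu$m.

\section{Numerical results}
\label{sec:num}

The numbers below are direct evaluations of closed formulas, for an ideal detector.
We use $m_B=5.279$, $m_D=1.867$, $m=1.777$ and $m_\rho=0.775$, all in GeV.

\subsection{Model independent analysis}

We first set $C_T=0$, so that $I'=0$. At fixed $q^2$ the mean normal polarization is
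\begin{align}
\overline P_N=\frac{\pi I}{2|a_t|^2+\frac23|a_+|^2+\frac43|a_-|^2}.
\label{Pbar}
\end{align}
By Eq.~(\ref{AD}), the asymmetry of the events with this $q^2$ is
\begin{align}
{\cal A}=\alpha\,\kappa_\chi\overline P_N,\qquad
\kappa_\chi=\frac1\pi\int_{-1}^1d\cos\theta\,\sin\theta\;{\cal D}_\beta(v).
\end{align}
The factor $\kappa_\chi$ is independent of couplings and form factors.
An untagged measurement averages ${\cal A}$ over $q^2$.
Nothing cancels in this average, because $I$ has the sign of ${\rm Im}(C_SC_V^*)$ everywhere.

A simple lower bound on $\kappa_\chi$ follows from the kinematics. Write $p\cdot p_\tau=Y_0-Y_1\cos\theta$, with
\begin{align}
Y_0=\frac{(q^2+m^2)(m_B^2-m_D^2-q^2)}{4q^2},\qquad Y_1=\frac{(q^2-m^2)\sqrt\lambda}{4q^2}.
\end{align}
Equation~(\ref{v}) becomes
\begin{align}
v=\frac{Z\sin\theta}{\Delta},\qquad
\Delta^2=(Y_0-Y_1\cos\theta)^2-m^2m_D^2+Z^2\sin^2\theta .
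\end{align}
The projection of $p_B$ on the transverse plane of $(p,p_\tau)$ equals that of the antineutrino momentum.
Its length cannot exceed the antineutrino energy in the tau frame, $(q^2-m^2)/2m$. Hence
\begin{align}
v\le v_{\max}=\frac{q^2-m^2}{\sqrt{(q^2-m^2)^2+4m^2m_B^2}} ,
\end{align}
and Eq.~(\ref{Dbound}) gives ${\cal D}_\beta\ge\pi v/(4\max\{\beta,v_{\max}\})$.
We apply Jensen's inequality, $\langle1/\Delta\rangle\ge\langle\Delta^2\rangle^{-1/2}$, with the weight $\frac34\sin^2\theta$.
For this weight $\langle\cos\theta\rangle=0$ and $\langle\cos^2\theta\rangle=1/5$. The result is
\begin{align}
\kappa_\chi\ \ge\ \frac{\bar v}{3\max\{\beta,v_{\max}\}},\qquad
\bar v=\frac{Z}{\sqrt{Y_0^2+\frac15Y_1^2-m^2m_D^2+\frac45Z^2}} .
\label{kbound}
\end{align}

For comparison, Appendix~\ref{app:2pi} gives the two-pion asymmetry of Ref.~\cite{HNS} in closed form, $A_2=\kappa_2\overline P_N$.
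It also gives the largest value, $\kappa_2^{\max}\overline P_N$, that any counting asymmetry built from the visible momenta can take in that mode.
Table~\ref{tab} shows the results.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|ccc|}
\hline
 & needs $p_B$ & \multicolumn{3}{c|}{$q^2$ [GeV$^2$]}\\
 & & 6 & 8 & 10\\
\hline
$\bar v$ & & 0.139 & 0.211 & 0.240\\
$v_{\max}$ & & 0.150 & 0.250 & 0.343\\
\hline
$\pi$ mode, handedness, $\beta=0$ & no & 0.5 & 0.5 & 0.5\\
$\pi$ mode, handedness, $\beta=0.27$ & no & $\ge0.17$ & $\ge0.26$ & $\ge0.23$\\
$\pi$ mode, handedness, any $\beta$ & no & $\ge0.046$ & $\ge0.070$ & $\ge0.079$\\
\hline
$\pi$ or $\ell$ mode, momenta only & yes & 0 & 0 & 0\\
$2\pi$ mode, $A_2$ of Ref.~\cite{HNS} & yes & 0.18 & 0.25 & 0.30\\
$2\pi$ mode, best momentum asymmetry & yes & 0.24 & 0.28 & 0.31\\
\hline
\end{tabular}
\caption{\footnotesize CP asymmetry per unit $\overline P_N$ for $C_T=0$.
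For the leptonic modes the handedness entries are multiplied by $-1/3$.
The value $\beta=0.27$ is the boost of Belle II, and the two-pion entries are for $m_{\pi\pi}=m_\rho$.}
\label{tab}
\end{center}
\end{table}

For a $B$ at rest, the handedness in the one-pion mode exceeds every momentum asymmetry of the two-pion mode at these values of $q^2$.
At the Belle II boost it is about as large as $A_2$, although it does not use the $B$ momentum.
At a hadron collider the bound is lower by a factor of three to four, but the method then applies to the muonic samples.

The two methods use different events and can be combined.
Equation~(\ref{main}) holds for multi-pion decays too, but a single direction is a poor analyzer there.
For example, $\alpha\simeq0.02$ for the total momentum of the $a_1$ \cite{Liu}.

\subsection{Model analysis}

\subsubsection{Leptoquark models}

The $R_2$ and $S_1$ leptoquarks give $C_T=\varrho\,C_S$ with a real ratio $\varrho=\pm1/4$ at the leptoquark scale.
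QCD running to $m_b$ reduces $|\varrho|$ \cite{STTW}. Equation~(\ref{I}) becomes
\begin{align}
I=H_SH_0\,{\rm Im}(C_SC_V^*)\left[1-4\varrho\,\frac{m^2}{q^2}\,\frac{m_b-m_c}{m_B+m_D}\,\frac{F_T}{F_1}\right].
\end{align}
With $m_b-m_c=3.4$~GeV, the bracket is positive for all $q^2$ provided that $0<F_T/F_1<2$.
This ratio is one in the heavy quark limit.
By Eq.~(\ref{WD}), $\langle W\rangle$ then vanishes only if ${\rm Im}(C_SC_V^*)=0$, and its sign determines the sign of this imaginary part.

\subsubsection{2HDM of type-III}

A charged Higgs boson of the two Higgs doublet model (2HDM) gives $C_V=1$ and $C_T=0$, so Table~\ref{tab} applies directly.
As an illustration take $C_S=0.5i$ and $q^2=8$~GeV$^2$, with the heavy quark relation $F_0/F_1=1-q^2/(m_B+m_D)^2$.
Then $a_t/H_0=1.03+0.68i$, $a_+/H_0=0.63$ and $a_-/H_0=1$, and Eq.~(\ref{Pbar}) gives $\overline P_N=0.46$.
The two-pion asymmetry is $A_2=0.12$, consistent with the integrated value of about $0.1$ found in Ref.~\cite{HNS} for this coupling.

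The handedness asymmetry in the one-pion mode is $0.23$ for a $B$ at rest.
Its lower bound is about $0.12$ at $\beta=0.27$, and $0.032$ for any boost.
In the leptonic modes it is one third as large and has the opposite sign.
A $3\sigma$ signal needs $9/{\cal A}^2$ background-free events.
For these values that is about 600 pion events at the Belle II boost, or $8\times10^4$ muon events at any boost.

\section{Conclusion}
\label{sec:concl}

We have shown that the handedness of the $D$ trajectory and the tau daughter track measures the normal polarization of the tau.
The asymmetry is given exactly by Eq.~(\ref{main}), for any tau decay mode, any accompanying hadrons and any $B$ spectrum.
Compared with the multi-pion asymmetries, it removes the need for the $B$ momentum.
It also opens the one-pion and leptonic modes of $B\to D\tau\nu$, where no momentum correlation can show CP violation, and where no model of the hadronic tau current is needed.
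The mean miss distance and the moment $\langle W\rangle$ carry the same signal and are independent of the vertex resolution.
Prompt tracks and charmed meson decays dilute the asymmetry but cannot create one.

We have not made an experimental projection.
Acceptance cuts preserve the null tests but change the size of the signal, and backgrounds and resolution increase the number of events required.
A twist of the vertex detector would break the reflection symmetry assumed in Sec.~\ref{sec:null}; such effects are studied for $B\to D^*\mu\nu$ in Ref.~\cite{Dedu}.
They can be measured with the abundant decays $B\to D^{(*)}\ell\nu$, whose true miss distance is zero.
Since only two reconstructed lines are required, the test can be tried on the semitauonic samples of LHCb and Belle II.

\appendix

\section{Tau helicity amplitudes}
\label{app:amp}

We work in the $q$ rest frame with the $z$ axis along $\vec p$.
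The vector matrix element is $\langle D|\bar c\gamma^\mu b|\overline B\rangle=(H_t,0,0,H_0)$, and the scalar one is $H_S$.
The tensor one is $-2i(p_B^\mu p^\nu-p^\mu p_B^\nu)F_T/(m_B+m_D)$, and $[\sla q,\sla p]=-\sqrt\lambda\,\gamma^0\gamma^3$.
The $\gamma_5$ part of the tensor operator doubles its contribution. The amplitude is then proportional to
\begin{align}
\bar u_\tau\Big[C_V(H_t\gamma^0-H_0\gamma^3)+C_SH_S-4C_TH_T\gamma^0\gamma^3\Big]P_Lv_{\bar\nu}.
\end{align}
In the chiral representation, with $u_\tau=(u_L,u_R)$ and $P_Lv_{\bar\nu}=(v_L,0)$, this is
\begin{align}
C_V\,u_L^\dagger(H_t+H_0\sigma_3)\,v_L+u_R^\dagger(C_SH_S+4C_TH_T\sigma_3)\,v_L .
\end{align}
For a tau direction $(\sin\theta,0,\cos\theta)$ the helicity spinors are
$\zeta_+=(\cos\frac\theta2,\sin\frac\theta2)$ and $\zeta_-=(-\sin\frac\theta2,\cos\frac\theta2)$.
Up to a common factor, $v_L=\zeta_+$.
Likewise $(u_L,u_R)=(\mu\zeta_+,\zeta_+)$ for positive helicity and $(\zeta_-,\mu\zeta_-)$ for negative helicity.
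Using $\zeta_+^\dagger\sigma_3\zeta_+=\cos\theta$ and $\zeta_-^\dagger\sigma_3\zeta_+=-\sin\theta$ gives Eq.~(\ref{M}).

The tau spin state is $M_+\zeta_++M_-\zeta_-$.
The basis $\zeta_\pm$ is a rotation of the standard one about the $y$ axis, so $\langle\sigma_2\rangle=2\,{\rm Im}(M_+^*M_-)/|M|^2$.
The $y$ axis points along $\vec p\times\vec p_\tau$ in both the $q$ and the $B$ rest frames, which gives Eq.~(\ref{PN}).

\section{Momentum asymmetries in two-pion decay}
\label{app:2pi}

Let $C_T=0$, take equal pion masses, and fix $q^2$ and the mass $m_V$ of the pion pair $V$.
In the tau rest frame the decay distribution is proportional to $h^0+\vec P\cdot\vec h$.
Here $h=2(J\cdot p_\nu)J-J^2p_\nu$, where $J$ is the difference of the pion momenta and $p_\nu$ is the neutrino momentum \cite{TAUOLA}.

Put $e^\xi=m/m_V$ and $e^\eta=\sqrt{q^2}/m$, and abbreviate $c_\xi=\cosh\xi$, $s_\xi=\sinh\xi$, and similarly for $\eta$.
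In the $V$ rest frame, let $\hat\jmath$ be the direction of the charged pion and $\hat\nu$ that of the neutrino. Up to the normalization of $h$,
\begin{align}
u=p_\tau/m=(c_\xi,\ s_\xi\hat\nu),\qquad h=\big(1,\ \hat\nu-2(\hat\jmath\cdot\hat\nu)\hat\jmath\big).
\end{align}
The mean of $h\cdot u$ over $\hat\jmath$ is $c_\xi-s_\xi/3$, which normalizes the rate.

Choose the $z$ axis along the $V$ momentum in the $q$ frame, and the $y$ axis along $\vec p\times\vec p_V$.
Let $\theta_V$ be the angle between $\vec p$ and $\vec p_V$, and let $x=E_V/m_V$ and $S=\sqrt{x^2-1}$.
The phase space is uniform in the direction of $V$, in $\hat\jmath$, in the azimuth of $\hat\nu$, and in $x$ between $x_\pm=c_\xi c_\eta\pm s_\xi s_\eta$.
The polar angle $\psi$ of $\hat\nu$ is fixed by the tau energy, $c_\eta=xc_\xi+Ss_\xi\cos\psi$.

By Eq.~(\ref{PN}), the CP-odd term of the distribution is $2I\,\hat p\cdot(\vec u\times\vec h)/s_\eta$, evaluated in the $q$ frame.
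The boost to that frame leaves the transverse components unchanged and gives
\begin{align}
u_z=xs_\xi\cos\psi+Sc_\xi,\qquad h_z=x\big[\cos\psi-2(\hat\jmath\cdot\hat\nu)j_z\big]+S .
\end{align}
We average over the unobserved azimuth of $\hat\nu$, using
$\langle\hat\jmath\cdot\hat\nu\rangle=j_z\cos\psi$ and
$\langle(\hat\jmath\cdot\hat\nu)\,\vec\nu_\perp\rangle=\frac12\sin^2\psi\,\vec\jmath_\perp$. This gives
\begin{gather}
\langle\vec u_\perp\times\vec h_\perp\rangle=0,\qquad
\langle u_z\vec h_\perp-h_z\vec u_\perp\rangle=-\frac{2g}{s_\xi}\,j_z\,\vec\jmath_\perp,\\
g=xs_\xi^2\big(\cos^2\psi-\tfrac12\sin^2\psi\big)+Ss_\xi c_\xi\cos\psi .\nonumber
\end{gather}
Eliminating $\psi$, we find
\begin{align}
g(x)=\frac x2-2c_\xi c_\eta+\frac34\left[\frac{(c_\xi-c_\eta)^2}{x-1}+\frac{(c_\xi+c_\eta)^2}{x+1}\right].
\end{align}
The CP-odd term of the visible distribution is therefore
\begin{align}
-\frac{4I\,g(x)}{s_\xi s_\eta}\,\sin\theta_V\;j_yj_z .
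\label{odd}
\end{align}

The asymmetry $A_2$ of Ref.~\cite{HNS}, normalized at fixed $q^2$, is the mean of $\sgn(j_yj_z)$.
Among all observables bounded by one, the largest CP-odd mean is obtained by taking the sign of Eq.~(\ref{odd}).
We use $\langle|j_yj_z|\rangle=2/3\pi$, $\langle\sin\theta_V\rangle=\pi/4$, and $\overline P_N=\pi I/(2\langle|M|^2\rangle)$, where the last mean is over $\cos\theta$. Then
\begin{align}
\kappa_2=\frac{-2\int_{x_-}^{x_+}g\,dx}{\pi s_\xi^2s_\eta^2\,(3c_\xi-s_\xi)},\qquad
\kappa_2^{\max}=\frac{2\int_{x_-}^{x_+}|g|\,dx}{\pi s_\xi^2s_\eta^2\,(3c_\xi-s_\xi)} .
\end{align}
For $\xi\ne\eta$ the function $g$ is convex and $g(x_\mp)=\pm s_\xi s_\eta$, so it has exactly one zero $x_0$ in the interval.
Both integrals are elementary.
For $m_V=m_\rho$ and $q^2=(6,8,10)$~GeV$^2$ one has $x_0\simeq(1.25,\,1.15,\,1.08)$, and
\begin{align}
\int g\,dx=-(0.083,\ 0.252,\ 0.476),\qquad \int|g|\,dx=(0.112,\ 0.281,\ 0.496).
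\end{align}
These give the last two rows of Table~\ref{tab}.

\end{document}
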